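\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\cS}{\mathcal S}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Local Limit Theorem and Sharp Rates for Cooperative Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{recursive distributional equations, porous medium equation, local limit theorem, Berry--Esseen bounds}

\begin{abstract}
We prove a uniform local limit theorem for cooperative motion on $\Z^d$, with the Barenblatt solution of the porous medium equation as its limit. It holds for every $d\ge1$, every exponent $m>0$, every initial distribution, and every irreducible step distribution with mean zero and finite variance. These moment conditions are also necessary. For symmetric steps of finite range and initial distributions of finite variance, we show that the exact Berry--Esseen rate is $n^{-1/(dm+2)}$. For finitely supported initial distributions we also locate the free boundary to within a bounded number of lattice spacings. The proofs rest on a discrete-time B\'enilan--Crandall inequality and on barriers for the time-integrated scheme.
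\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $d\ge1$, a real number $m>0$, and probability measures $\mu,\nu$ on $\Z^d$. We assume throughout that $\nu$ is not a point mass and that its support generates the group $\Z^d$. Let $X^0$ have law $\mu$ and let $(E^n,n\ge0)$ be IID with law $\nu$. Writing $p_n(k)=\Pb\{X^n=k\}$, we define \emph{cooperative motion} by
\[
X^{n+1}=\begin{cases}X^n+E^n&\text{with probability }p_n(X^n)^m,\\ X^n&\text{otherwise.}\end{cases}
\]
For integer $m$, this says that the walker steps only when $m$ independent copies of $X^n$ all share its position. Put $\beta:=1/(dm+2)$. Our first result is the following.

\begin{thm}\label{t.main}
Suppose that $\nu$ has mean zero and finite variance, and let $\bu$ be given by \eqref{e.bu}. Then for every $\mu$, as $n\to\infty$,
\[
n^{d\beta}\sup_{k\in\Z^d}|p_n(k)-\bu(k,n)|\to0\qquad\text{and}\qquad\sum_{k\in\Z^d}|p_n(k)-\bu(k,n)|\to0.
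\]
In particular, $X^n/n^\beta$ converges in distribution to a random variable $B$ with density $\bu(\cdot,1)$. Conversely, if $(X^n/n^\beta)_{n\ge1}$ is tight for some $\mu$, then $\nu$ has mean zero and finite variance.
\end{thm}

To define $\bu$, let $\Sigma$ be the covariance matrix of $\nu$ and put $|x|^2:=2x\cdot\Sigma^{-1}x$. The Laplacian of this Euclidean norm is $\Delta:=\frac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_j$. Then
\begin{equation}\label{e.bu}
\bu(x,t):=t^{-d\beta}\big(C_*-\gamma|x|^2t^{-2\beta}\big)_+^{1/m},\qquad\gamma:=\frac{m\beta}{2(m+1)},
\end{equation}
where $C_*$ is chosen to make the mass $1$. This is the Barenblatt solution of the porous medium equation (PME) $u_t=\Delta(u^{m+1})$; see \cite{V}. Its support is the ball of radius $R(t):=(C_*/\gamma)^{1/2}t^\beta$.

Convergence in distribution was known for the simple random walk step. It was proved for $d=m=1$ in \cite{HRW}, and for $d=1$, $m>0$ and arbitrary $\mu$ in \cite{ABL}. See \cite{CDS,M} for other real-valued recursions with the same limit as the case $d=m=1$. The closest work to ours is that of Addario-Berry, Barill, Cairns and Lin \cite{ABCL}. They treat $d>1$, for the simple random walk step, $m\ge1$ and $\mu$ a point mass, and their proof gives convergence of the rescaled mass function in $L^1$. Theorem \ref{t.main} removes these three restrictions and makes the convergence uniform.

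Our second result gives the speed of convergence. To our knowledge no rate was previously known, even for $d=m=1$.

\begin{thm}\label{t.rate}
Suppose that $\nu$ is finitely supported, has mean zero, and has all third moments equal to zero. (Any finitely supported symmetric $\nu$ qualifies.)
\begin{enumerate}[(i)]
\item If $\mu$ is finitely supported, there are $C,c>0$ such that for all $n\ge1$ and $z\ge0$,
\begin{gather*}
n^{dm\beta}\sup_k|p_n(k)^m-\bu(k,n)^m|\le Cn^{-\beta},\\
\Pb\{|X^n|>R(n)+z\}\le Cn^{-\beta(1+1/m)}e^{-cz}.
\end{gather*}
\item There is $C=C(m,\nu)$ such that for every $\mu$ and all $n\ge1$,
\[
\sum_k|p_n(k)-\bu(k,n)|\le C\big(1+\E|X^0|^2\big)^{1/2}n^{-\beta}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{c.BE}
Let $\nu$ be as in Theorem \ref{t.rate} and suppose $\E|X^0|^2<\infty$. There are $C,c>0$ such that for all $n\ge1$,
\[
cn^{-\beta}\le\sup_{D\subset\R^d\text{ convex}}\big|\Pb\{X^n/n^\beta\in D\}-\Pb\{B\in D\}\big|\le Cn^{-\beta}.
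\]
\end{cor}

The rate $n^{-\beta}$ in both parts of Theorem \ref{t.rate} is also optimal; see Section \ref{s.opt}. These results cover the model of \cite{ABCL}. For skewed or unbounded steps we obtain Theorem \ref{t.main} but no rate.

Both theorems use the following estimates, which need no moment assumptions. Part (ii) extends \cite[Theorem 1.2(i)]{ABCL}.

\begin{thm}\label{t.facts}
There is $C=C(m,\nu)$ such that for every $\mu$ and all $n\ge1$,
\begin{enumerate}[(i)]
\item $p_{n+1}\ge(1-C/n)p_n$ pointwise, and $\sum_k|p_{n+1}(k)-p_n(k)|\le C/n$;
\item $p_n\le Cn^{-d\beta}$ pointwise;
\item $\sum_k|p_n(k+z)^{m+1}-p_n(k)^{m+1}|\le C|z|n^{-(dm+1)\beta}$ for all $z\in\Z^d$.
\end{enumerate}
\end{thm}

\subsection{The Recursive Distributional Equation and the Ideas Behind Theorem \ref{t.main}}
With $Lq:=\nu*q-q$, the mass functions satisfy
\begin{equation}\label{e.scheme}
p_{n+1}=p_n+L(p_n^{m+1}),\qquad p_0=\mu.
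\end{equation}
As in \cite{HRW,ABL,ABCL}, we regard \eqref{e.scheme} as a finite difference scheme for the PME. The a priori bounds in \cite{ABCL} come from the lattice symmetries of $p_n$ and its monotonicity in space. Neither is available for general $\mu$ and $\nu$, so we use monotonicity in time instead.

Theorem \ref{t.facts}(i) is a discrete-time form of the inequality $u_t\ge-u/(mt)$ of B\'enilan and Crandall \cite{BC}. Their proof rescales time, which \eqref{e.scheme} does not allow, but an induction replaces it. We deduce the decay of $p_n$ from this inequality, following the idea of the Green function method \cite{BV,BE}. The limit is then identified by rescaling and compactness, as Friedman and Kamin \cite{FK} did for the PME.

\subsection{The Ideas Behind Theorem \ref{t.rate}}
Near the free boundary, inserting $\bu$ into \eqref{e.scheme} produces an $\ell^1$ error of order $n^{-\beta/m}$ over the times $[n,2n]$. When $m>1$ this exceeds the rate we want. We therefore work with
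\begin{equation}\label{e.odo}
w_n:=\sum_{j=0}^{n-1}p_j^{m+1},\qquad\text{which satisfies}\qquad p_n=\mu+Lw_n,\quad w_{n+1}=w_n+(\mu+Lw_n)^{m+1}.
\end{equation}
We call $w_n$ the \emph{odometer}, as in the theory of the divisible sandpile \cite{LP}. It is also a discrete version of the potentials used by Pierre \cite{P}.

The equation for $w_n$ is monotone and convex, so averages of solutions are supersolutions. Krylov \cite{K} used this principle to prove error bounds for Bellman equations. We average the Barenblatt odometer over a random radius, and show that the gain in Jensen's inequality beats the discretization error everywhere, including at the front. Together with a lower barrier, this determines $w_n$ accurately enough for Theorem \ref{t.facts}(i) to recover $p_n$. To pass to initial laws of finite variance, we use convexity again, along with the relative entropy of \cite{CT,O}.

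\subsection{Outline of the Paper}
Section \ref{s.basic} collects notation and basic properties. Theorem \ref{t.facts} is proved in Section \ref{s.facts}, and Theorem \ref{t.main} in Section \ref{s.main}. Section \ref{s.barrier} constructs the barriers and proves Theorem \ref{t.rate}(i). Section \ref{s.second} proves Theorem \ref{t.rate}(ii) and Corollary \ref{c.BE}. The Appendix contains an estimate on lattice potentials.

\section{Notation and Basic Properties}\label{s.basic}

\subsection{Notation}
Positive constants $C,c$ may change from line to line. They depend only on $m$ and $\nu$ unless we say otherwise. We write $a\asymp b$ when $cb\le a\le Cb$. When $\Sigma$ is not defined, $|\cdot|$ is any fixed Euclidean norm. We set
\[
A(u):=u_+^{m+1},\qquad F(u):=u-A(u),\qquad v_n:=p_n^{m+1}.
\]
Fourier transforms are $\hat q(\xi)=\sum_kq(k)e^{-ik\cdot\xi}$, and $\psi:=1-\hat\nu$ is the symbol of $-L$. We often use the identity $dm\beta+2\beta=1$.

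\subsection{Schemes and Monotonicity}
Let $\cS q:=q+LA(q)=F(q)+\nu*A(q)$, so that $p_{n+1}=\cS p_n$. Fix $\theta>0$ with $A'(2\theta)\le1/2$, and note that $\theta^m\le1/2$.

\begin{lem}\label{l.mono}
Let $q,q':\Z^d\to[0,2\theta]$. If $q\le q'$ then $\cS q\le\cS q'$. Moreover, $\|\cS q\|_\infty\le\|q\|_\infty$ and $\|\cS q-\cS q'\|_1\le\|q-q'\|_1$.
\end{lem}
\begin{proof}
Both $F$ and $A$ are nondecreasing on $[0,2\theta]$, and their sum is the identity. This gives the first two claims. It also gives $|F(q)-F(q')|+|A(q)-A(q')|=|q-q'|$, and the third follows.
\end{proof}

\begin{lem}\label{l.comp}
Suppose $\mu\le\theta$. Let $(W_n)_{n\ge0}$ be bounded functions, and put $q_n:=\mu+LW_n$.
\begin{enumerate}[(i)]
\item Suppose $W_0\ge0$ and that, for all $n$, $q_n\le\theta$ and $W_{n+1}-W_n\ge A(q_n)$. Then $w_n\le W_n$ for all $n$.
\item Suppose $W_0\le w_{n_0}$ and that, for all $n$, $q_n\le\theta$ and $W_{n+1}-W_n\le A(q_n)$ at every site where $W_{n+1}>0$. Then $W_n\le w_{n_0+n}$ for all $n$.
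\end{enumerate}
\end{lem}
\begin{proof}
For (i), let $D_n=W_n-w_n$. Since $q_n,p_n\le\theta$, we have $A(q_n)-A(p_n)=a_nLD_n$ for a function $a_n$ with values in $[0,1]$. Hence $D_{n+1}\ge(1-a_n)D_n+a_n\,\nu*D_n$, and induction applies. For (ii), argue in the same way at sites where $W_{n+1}>0$. At all other sites the conclusion holds because the odometer is nonnegative.
\end{proof}

\subsection{The Linear Walk}
Let $P_t=e^{tL}$. This is convolution with the law of $Y_t$, the continuous-time walk with step distribution $\nu$.

\begin{lem}\label{l.heat}
We have $\|P_tq\|_\infty\le Ct^{-d/2}\|q\|_1$. Moreover, for $\alpha\in\{1,\infty\}$ and $z\in\Z^d$,
\[
\|q(\cdot+z)-q\|_\alpha\le C|z|\,\|q\|_\alpha^{1/2}\|Lq\|_\alpha^{1/2}.
\]
\end{lem}
\begin{proof}
As the support of $\nu$ generates $\Z^d$, we have $\operatorname{Re}\psi(\xi)\ge c|\xi|^2$ on $[-\pi,\pi]^d$. Fourier inversion gives the first bound.

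If $\nu(j)>0$, then $Y_t$ is the sum of $j$ times a Poisson$(t\nu(j))$ variable and an independent remainder. So the laws of $Y_t$ and $Y_t+j$ are at $\ell^1$ distance at most $C(t\nu(j))^{-1/2}$. Each coordinate vector is an integer combination of such $j$. Hence the laws of $Y_t$ and $Y_t+z$ are at distance at most $C|z|t^{-1/2}$. Now the identity
\begin{equation}\label{e.duh}
q=P_tq-\int_0^tP_\tau Lq\,d\tau
\end{equation}
gives $\|q(\cdot+z)-q\|_\alpha\le C|z|(t^{-1/2}\|q\|_\alpha+t^{1/2}\|Lq\|_\alpha)$, and we optimize over $t$.
\end{proof}

\subsection{Uniqueness for the PME}
We use the following case of a theorem of Pierre. A linear change of variables reduces our $\Delta$ to the usual Laplacian.

\begin{thm}[{\cite[Theorem 1]{P}}]\label{t.pierre}
For $i=1,2$, let $u_i\ge0$ solve $u_t=\Delta(u^{m+1})$ in the sense of distributions on $\R^d\times(0,t_0)$. Suppose that $u_i$ and $u_i^{m+1}$ are integrable on this set, and that $u_i$ is bounded on $\R^d\times(\tau,t_0)$ for each $\tau>0$. If $u_1(\cdot,t)-u_2(\cdot,t)\to0$ in the sense of distributions as $t\downarrow0$, then $u_1=u_2$ almost everywhere.
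\end{thm}

\section{The proof of Theorem \ref{t.facts}}\label{s.facts}

We first show that the scheme becomes monotone after a bounded time. For $d=1$ and the simple random walk step, this was proved in \cite{ABL}.

\begin{lem}\label{l.enter}
There is $N_0=N_0(m,\nu)$ such that $p_n\le\theta$ for every $\mu$ and all $n\ge N_0$.
\end{lem}
\begin{proof}
Let $p$ be a probability mass function. If $p\le1/2$, then $\cS p\le1/2+2^{-m-1}$. If instead $p(k)>1/2$, then $\cS p(k+j)\ge2^{-m-1}\nu(j)$ for all $j$, and $\nu$ charges at least two points. So there is $\delta=\delta(m,\nu)\in(0,1)$ with $p_n\le1-\delta$ for all $n\ge1$.

Now suppose $p\le1-\delta$. Put $\theta_1=\min\{\theta,F(1-\delta)\}$. For $\lambda\in(0,\theta_1]$, let
\[
x_k=F(p(k))-F(\lambda),\qquad y_k=A(p(k))-A(\lambda).
\]
The function $F$ is concave, it increases on $[0,\theta]$, and $F(\lambda)\le F(1-\delta)$. Hence $x_k$, like $y_k$, has the same sign as $p(k)-\lambda$ or is zero. It follows that $(x_k)_++(y_k)_+=(p(k)-\lambda)_+$. Since $\cS p(k)-\lambda=\sum_j\nu(j)(x_k+y_{k-j})$, convexity gives
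\begin{equation}\label{e.level}
\sum_k(\cS p(k)-\lambda)_+\le\sum_k(p(k)-\lambda)_+-\sum_{j,k}\nu(j)\big[(x_k)_++(y_{k-j})_+-(x_k+y_{k-j})_+\big].
\end{equation}
Each bracket is nonnegative, and equals $\min\{-x_k,y_{k-j}\}$ when $p(k)<\lambda<p(k-j)$.

Fix $j\ne0$ with $\nu(j)>0$, and put $I=\lceil2/\theta_1\rceil$ and $\eta=\theta_1/(6I)$. Suppose $p(k_0)>\theta_1$ for some $k_0$. Then $p(k_0+ij)\le\theta_1/2$ for some $1\le i\le I$. So some $k$ on this line satisfies $\min\{p(k-j),\theta_1\}-p(k)\ge3\eta$. For $\lambda\in[p(k)+\eta,p(k)+2\eta]$, the corresponding bracket is at least $\min\{\eta/2,A(\eta)\}$.

Let $\Phi(p):=\int_0^{\theta_1}\sum_k(p(k)-\lambda)_+\,d\lambda\in[0,\theta_1]$. Integrating \eqref{e.level}, we find that $\Phi(\cS p)\le\Phi(p)-c$ whenever $\|p\|_\infty>\theta_1$. Thus $p_n\le\theta_1$ for some $n$ bounded in terms of $m$ and $\nu$. This bound persists by Lemma \ref{l.mono}.
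\end{proof}

\begin{lem}\label{l.BC}
For $n\ge N_0$ we have $p_{n+1}\ge(1-\varepsilon_n)p_n$, where $\varepsilon_n:=1/(2+m(n-N_0))$.
\end{lem}
\begin{proof}
For $n=N_0$, we have $p_{n+1}\ge F(p_n)\ge(1-\theta^m)p_n\ge p_n/2$. Suppose the claim holds for $n$, and let $\lambda=1-\varepsilon_n$. Then $p_n\le p_{n+1}/\lambda\le2\theta$. By Lemma \ref{l.mono} and the homogeneity of $A$,
\[
p_{n+1}\le\cS(p_{n+1}/\lambda)=\lambda^{-1}p_{n+1}+\lambda^{-m-1}(p_{n+2}-p_{n+1}).
\]
Rearranging gives $p_{n+2}\ge(1-\varepsilon_n\lambda^m)p_{n+1}$. Finally, $\varepsilon_n^{-1}(1-\varepsilon_n)^{-m}\ge\varepsilon_n^{-1}+m=\varepsilon_{n+1}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.facts}]
The first claim of (i) is Lemma \ref{l.BC}, with $C$ enlarged to cover bounded $n$. The second follows because $\|p_{n+1}-p_n\|_1=2\sum_k(p_n(k)-p_{n+1}(k))_+$.

For (ii), let $M=\|p_n\|_\infty$. Then $\|v_n\|_1\le M^m$ and $Lv_n=p_{n+1}-p_n\ge-C_1M/n$. By \eqref{e.duh} and Lemma \ref{l.heat}, for every $t>0$,
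\[
M^{m+1}\le Ct^{-d/2}M^m+C_1tM/n.
\]
Taking $t=nM^m/(2C_1)$ yields $M\le C(nM^m)^{-d/2}$, which is (ii).

For (iii), apply Lemma \ref{l.heat} with $\|v_n\|_1\le Cn^{-dm\beta}$ and $\|Lv_n\|_1\le C/n$.
\end{proof}

Iterating part (i) shows that for all large $n$ and $1\le h\le n/2$,
\begin{equation}\label{e.window}
\Big(1-\frac{Ch}n\Big)\frac{w_n-w_{n-h}}h\le v_n\le\Big(1+\frac{Ch}n\Big)\frac{w_{n+h}-w_n}h.
\end{equation}

\section{The proof of Theorem \ref{t.main}}\label{s.main}

\subsection{Convergence in $L^1$}
Assume that $\nu$ has mean zero and finite variance. Define
\[
u_N(x,t):=N^{d\beta}p_{\lfloor Nt\rfloor}(\lfloor N^\beta x\rfloor),
\]
with floors taken coordinatewise, so that $\int u_N(x,t)\,dx=1$. Fix $\eta>0$. By Theorem \ref{t.facts}, for $t,t'\ge\eta$ and $N\ge2/\eta$, we have $u_N(\cdot,t)\le Ct^{-d\beta}$ and
\begin{align*}
\|u_N(\cdot,t)-u_N(\cdot,t')\|_{L^1}&\le C_\eta(|t-t'|+N^{-1}),\\
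\|u_N(\cdot+y,t)^{m+1}-u_N(\cdot,t)^{m+1}\|_{L^1}&\le C_\eta(|y|+N^{-\beta}).
\end{align*}
Recall that $|a-b|^{m+1}\le|a^{m+1}-b^{m+1}|$ for $a,b\ge0$. By the Kolmogorov--Riesz and Arzel\`a--Ascoli theorems, every subsequence has a further subsequence along which $u_N(\cdot,t)\to u(\cdot,t)$ in $L^1_{\rm loc}$ for all $t>0$. The limit is continuous in $t$ with values in $L^1_{\rm loc}$. It satisfies $0\le u\le Ct^{-d\beta}$ and $\int u(x,t)\,dx\le1$. Since $dm\beta<1$, both $u$ and $u^{m+1}$ are integrable on $\R^d\times(0,t_0)$ for every $t_0$.

Let $\varphi\in C_c^\infty(\R^d)$ and $\varphi_N(k)=\varphi(kN^{-\beta})$. Let $L^*$ be the adjoint of $L$. Taylor's theorem and dominated convergence give $N^{2\beta}L^*\varphi_N(k)=\Delta\varphi(kN^{-\beta})+o(1)$, uniformly in $k$. By \eqref{e.odo},
\[
\sum_k\varphi_Np_{\lfloor Nt\rfloor}=\sum_k\varphi_N\mu+\sum_{j<\lfloor Nt\rfloor}\sum_kv_jL^*\varphi_N.
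\]
Since $\|v_j\|_1\le Cj^{-dm\beta}$ for $j\ge1$, the terms with $j\le\eta N$ contribute at most $C_\varphi(\eta^{2\beta}+N^{-2\beta})$. Letting $N\to\infty$ and then $\eta\to0$, we obtain
\[
\int\varphi(x)u(x,t)\,dx=\varphi(0)+\int_0^t\!\!\int u^{m+1}\Delta\varphi\,dx\,d\tau.
\]
So $u$ solves the PME with initial trace $\delta_0$, and Theorem \ref{t.pierre} gives $u=\bu$. Thus the whole sequence converges. All the masses equal $1$, so
\begin{equation}\label{e.L1}
u_N(\cdot,t)\to\bu(\cdot,t)\quad\text{in }L^1(\R^d),\text{ for every }t>0.
\end{equation}
As $\bu(\cdot,1)$ is continuous and compactly supported, the case $t=1$ gives the $\ell^1$ convergence and the convergence in distribution in Theorem \ref{t.main}.

\subsection{Uniform Convergence}
Fix $\tau\in(0,1/2)$, put $h=\lfloor\tau N\rfloor$, and let
\[
U_N:=N^{d\beta(m+1)}\,\frac{w_{N+h}-w_N}h.
\]
We have $L(w_{N+h}-w_N)=p_{N+h}-p_N$. So Theorem \ref{t.facts}(ii) gives $\|U_N\|_\infty\le C$ and $\|LU_N\|_\infty\le C\tau^{-1}N^{-2\beta}$. By Lemma \ref{l.heat},
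\[
|U_N(k+z)-U_N(k)|\le C\tau^{-1/2}|z|N^{-\beta}.
\]
By \eqref{e.L1}, the functions $U_N(\lfloor N^\beta\cdot\rfloor)$ converge in $L^1(\R^d)$ to $\tau^{-1}\int_1^{1+\tau}\bu(\cdot,t)^{m+1}dt$. This limit is uniformly continuous, so the last display makes the convergence uniform on $\R^d$. The same argument applies to the window $[N-h,N]$.

As $\tau\to0$, both limits tend uniformly to $\bu(\cdot,1)^{m+1}$. Therefore \eqref{e.window} shows that $u_N(\cdot,1)^{m+1}\to\bu(\cdot,1)^{m+1}$ uniformly. This proves the local limit theorem.

\subsection{Necessity of the Moment Conditions}
Suppose that $(X^n/n^\beta)$ is tight. Constants in this subsection may depend on $\mu$. Half of the mass of $p_n$ lies on at most $Cn^{d\beta}$ sites, so H\"older's inequality gives $\|v_n\|_1\ge cn^{-dm\beta}$. Also $v_n\le Cn^{-dm\beta}p_n$. By tightness, there is thus $K$ such that the sites with $|k|>Kn^\beta$ carry at most a quarter of $\|v_n\|_1$, for all $n\ge1$.

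It follows that $\operatorname{Re}\hat v_j(\xi)\ge\|v_j\|_1/8$ for $n\le j<2n$ and $|\xi|\le cn^{-\beta}$. For such $\xi$,
\[
2\ge|\hat p_{2n}(\xi)-\hat p_n(\xi)|=|\psi(\xi)|\,\Big|\sum_{j=n}^{2n-1}\hat v_j(\xi)\Big|\ge cn^{2\beta}|\psi(\xi)|.
\]
Hence $|1-\hat\nu(\xi)|\le C|\xi|^2$ near $0$. Taking real parts and using Fatou's lemma shows that $\nu$ has finite variance. Taking imaginary parts then shows that its mean is zero. This completes the proof of Theorem \ref{t.main}. \qed

\section{The proof of Theorem \ref{t.rate}(i): Barriers for the Odometer}\label{s.barrier}

In this section $\nu$ is as in Theorem \ref{t.rate}, $\mu$ is finitely supported, and constants may depend on $\mu$. Choose $\rho\ge1$ with $|j|\le\rho$ on the support of $\nu$. The moment assumptions and Taylor's theorem give
\begin{equation}\label{e.taylor}
|Lf(x)-\Delta f(x)|\le C\sup_{|x'-x|\le\rho}|D^4f(x')|.
\end{equation}

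\subsection{Preliminaries}
We parametrize the Barenblatt solution by its radius. Let $T=R^{-1}$, and put
\[
b(x,r):=\bu(x,T(r)),\qquad\kappa:=r^{-d-1/m},\qquad s:=r-|x|,\qquad y:=(r-|x|^2/r)_+.
\]
Then $s_+\le y\le2s_+$, and for constants $c_0,c_1>0$,
\begin{equation}\label{e.b}
b=c_0\kappa y^{1/m},\qquad T'(r)=c_1\kappa^{-m}.
\end{equation}
Where $s>0$, we have
\begin{equation}\label{e.db}
1\le\partial_ry\le2,\qquad|\nabla b|=\frac{2|x|}{mry}\,b,\qquad|D^ib|\le Cbs^{-i}\quad(1\le i\le4).
\end{equation}
Here $D^i$ denotes any derivative of order $i$ in $(x,r)$, and $\nabla$ is the gradient for the norm $|\cdot|$. The main estimate of this section is the following.

\begin{prop}\label{p.point}
There are $C,c_2>0$ with the following property. Put $\Theta(s):=(1+s)^{1/m}$ for $s\ge0$ and $\Theta(s):=e^{c_2s}$ for $s<0$. Then for all $n\ge1$ and $x\in\Z^d$, with $r=R(n)$,
\[
|p_n(x)^{m+1}-\bu(x,n)^{m+1}|\le C\kappa^{m+1}\Theta(s).
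\]
\end{prop}

It suffices to treat large $n$, since each $p_n$ is finitely supported. First derivatives of $b^{m+1}$ in $(x,r)$ are $O(\kappa^{m+1}s_+^{1/m})$. So the statement is unaffected by bounded shifts of $\bu$ in space or time. We may therefore restart at time $N_0$ and assume $\mu\le\theta$. We may also translate so that $\mu$ has mean zero. All lattice functions then live on a translate $\Lambda$ of $\Z^d$.

The odometer of the Barenblatt solution is $\bw(x,r):=\int_0^{T(r)}\bu(x,t)^{m+1}dt$. It satisfies $\Delta\bw=b-\delta_0$ and
\begin{equation}\label{e.dw}
\partial_r\bw=T'b^{m+1}=c\kappa y^{1+1/m}=cr^{1-d}(1-|x|^2/r^2)_+^{1+1/m}.
\end{equation}
Integrate from $|x|$ to $r$, and rescale the interval of integration to $[0,1]$. This shows that
\begin{equation}\label{e.wform}
\bw(x,r)=\kappa s_+^{2+1/m}\phi(|x|/r),\qquad\text{with $\phi$ smooth and positive on }(0,1].
\end{equation}

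Let $\Gamma$ be the usual radial solution of $-\Delta\Gamma=\delta_0$. Then $\Psi:=\bw(\cdot,1)-\Gamma$ is smooth in the open unit ball. By scaling,
\begin{equation}\label{e.Psi}
\bw(x,r)-\Gamma(x)=r^{2-d}\Psi(x/r)+c\,\ind_{\{d=2\}}\log r.
\end{equation}
We will replace the singular part $\Gamma$ of $\bw$ by its lattice counterpart, using the next lemma. It is proved in the Appendix.

\begin{lem}\label{l.green}
There is $G:\Lambda\to\R$ with $-LG=\mu$ such that $g:=G-\Gamma$ satisfies $|g(x)|\le C|x|^{-d}$ and $|g(x-j)-g(x)|\le C|x|^{-d-1}$, for all large $|x|$ and all $j\in\Z^d$ with $|j|\le\rho$.
\end{lem}

Fix a smooth $\chi:\R^d\to[0,1]$ that equals $1$ for $|x|\le1/4$ and $0$ for $|x|\ge1/2$. Define
\[
Z(x,r):=\bw(x,r)+\chi(x/r)g(x),\qquad x\in\Lambda.
\]
For $|x|\le r/4$ this equals $(\bw-\Gamma)+G$, which also gives its meaning at $x=0$.

\begin{lem}\label{l.Z}
For all large $r$ and all $x\in\Lambda$,
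\begin{enumerate}[(i)]
\item $|\mu+LZ-b|\le C\kappa(1+y)^{1/m-2}\ind_{\{s\ge-\rho\}}$;
\item $\partial_rZ=(1+O(r^{-2}))T'b^{m+1}$ and $|\partial_r^2Z|\le Cb$;
\item $Z\ge0$, and $Z\le Cy^2b$ if $|x|\ge r/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $|x|\le3r/4$ the claimed bound is of order $r^{-d-2}$. If $|x|\le r/8$, then $\mu+LZ=L(\bw-\Gamma)=b+O(r^{-d-2})$, by \eqref{e.taylor} and \eqref{e.Psi}.

Now let $|x|>r/8$, so that $\mu(x)=0$. There $Lg=-L\Gamma=O(r^{-d-2})$ by \eqref{e.taylor}. The discrete product rule and Lemma \ref{l.green} give $L(\chi(\cdot/r)g)=O(r^{-d-2})$, and this term vanishes for $|x|>3r/4$. If $s\ge2\rho$, then $L\bw-b=O(\kappa s^{1/m-2})$ by \eqref{e.taylor} and \eqref{e.wform}. If $-\rho\le s<2\rho$, both $L\bw$ and $b$ are $O(\kappa)$. If $s<-\rho$, both vanish.

(ii) This follows from \eqref{e.dw}, because $\partial_r^i[\chi(x/r)]\,g(x)$ is $O(r^{-d-i})$ and is supported in $|x|\le r/2$, for $i=1,2$.

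(iii) For $|x|\ge r/2$ we have $Z=\bw$, and \eqref{e.wform} applies. For $K_0\le|x|\le r/2$, with $K_0$ a large constant, we have $\bw(x,r)\ge\bw(x,2|x|)\ge c|x|^{2-d}\ge|g(x)|$.

Finitely many points remain. By \eqref{e.Psi}, as $r\to\infty$, $Z(x,r)$ tends to $+\infty$ if $d\le2$ and to $G(x)$ if $d\ge3$. In the latter case $G$ is positive near infinity and $LG\le0$. If $G$ had a nonpositive minimum, its set of minimizers would be invariant under $x\mapsto x-j$ for $\nu(j)>0$, and so would be unbounded. Hence $G>0$.
\end{proof}

\subsection{The Upper Barrier}
The weights $2^{-j-2}$, for $j\ge-1$, form a probability distribution with mean zero. For $\ell\ge2\rho$, set
\[
W^+(x,r):=\sum_{j\ge-1}2^{-j-2}Z(x,r+j\ell).
\]

\begin{lem}\label{l.upper}
There are $\ell$ and $K_+$ such that the following holds for all large $r$. Put $r'=r+(1+K_+r^{-2})/T'(r)$ and $q=\mu+LW^+(\cdot,r)$. Then $q\le\theta$ and $W^+(\cdot,r')-W^+(\cdot,r)\ge A(q)$.
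\end{lem}
\begin{proof}
Constants in this proof do not depend on $\ell$ or $K_+$. Lemma \ref{l.Z}(i) gives $q\le Cr^{-d}\le\theta$.

Fix $x$. Let $\kappa_j,s_j,y_j$ be the values of $\kappa,s,y$ at radius $r+j\ell$. Put $Y_j=y_j^{1/m}$ and $\omega_j=2^{-j-2}\kappa_j/\kappa$. For large $r$ we have $\omega_{j+1}/\omega_j\in[1/4,1/2]$. Since the original weights have mean zero, Taylor's theorem gives $\sum_j\omega_j\le1+C\ell^2r^{-2}$.

Let $i$ be the least $j\ge-1$ with $s_j\ge-\rho$, and let $\Omega=\sum_{j\ge i}\omega_j$. Write $\langle\cdot\rangle$ for the average over $j\ge i$ with weights $\omega_j/\Omega$. By Lemma \ref{l.Z}(i) and \eqref{e.b},
\begin{equation}\label{e.qup}
q(x)\le c_0\kappa\,\Omega\,\big(\langle Y\rangle+C_1\langle(1+y)^{1/m-2}\rangle\big).
\end{equation}
By \eqref{e.dw}, $r^{d-1}T'b^{m+1}$ is nondecreasing in $r$. Also $r'-r\le1/r$ for large $r$. So Lemma \ref{l.Z}(ii) and \eqref{e.b} give
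\begin{equation}\label{e.tup}
W^+(x,r')-W^+(x,r)\ge(1+K_+r^{-2})(1-Cr^{-2})(c_0\kappa)^{m+1}\,\Omega\,\langle Y^{m+1}\rangle.
\end{equation}
We claim that if $\ell$ is a sufficiently large constant, then
\begin{equation}\label{e.gap}
\langle Y\rangle+C_1\langle(1+y)^{1/m-2}\rangle\le\langle Y^{m+1}\rangle^{1/(m+1)}.
\end{equation}
Given this, the lemma follows from \eqref{e.qup} and \eqref{e.tup} by choosing $K_+$ so that $(1+K_+r^{-2})(1-Cr^{-2})\ge(1+C\ell^2r^{-2})^m\ge\Omega^m$.

To prove \eqref{e.gap}, let $\sigma=y_{i+1}\ge\ell-\rho\ge\ell/2$. By \eqref{e.db},
\[
\sigma-2\ell\le y_i\le\sigma,\qquad\ell\le y_{j+1}-y_j\le2\ell\quad(j>i).
\]
The weight of index $i+h$ is at most $2^{-h}$. The weights of $i+1$ and $i+2$ are at least $1/32$. Consequently $M:=\langle Y\rangle$, $Y_{i+1}$ and $Y_{i+2}$ are all of order $\sigma^{1/m}$, and $Y_{i+2}-Y_{i+1}\ge cM\ell/\sigma$. So one of $Y_{i+1},Y_{i+2}$ differs from $M$ by at least $cM\ell/\sigma$. Keeping only that term in the following average of nonnegative terms, we get
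\[
\langle Y^{m+1}\rangle-M^{m+1}=\big\langle Y^{m+1}-M^{m+1}-(m+1)M^m(Y-M)\big\rangle\ge cM^{m+1}\ell^2/\sigma^2.
\]
Since $\ell/\sigma\le2$, this gives $\langle Y^{m+1}\rangle^{1/(m+1)}\ge M(1+c\ell^2/\sigma^2)$.

On the other hand, $y_i\ge\sigma/2$ unless $\sigma\le4\ell$. Therefore
\[
\langle(1+y)^{1/m-2}\rangle\le C\sigma^{1/m-2}+C\ind_{\{\sigma\le4\ell\}}\le C(\ell^{-2}+\ell^{-1/m})\,M\ell^2/\sigma^2.
\]
Taking $\ell$ large proves \eqref{e.gap}.
\end{proof}

\subsection{The Lower Barrier}
For $K>0$, set $W^-:=Z-Kb$.

\begin{lem}\label{l.lower}
There are $K$ and $K_-$ such that the following holds for all large $r$. Put $r'=r+(1-K_-r^{-2})/T'(r)$ and $q=\mu+LW^-(\cdot,r)$.
\begin{enumerate}[(i)]
\item Wherever $W^-(\cdot,r')>0$, we have $q\le\theta$ and $W^-(\cdot,r')-W^-(\cdot,r)\le A(q)$.
\item There is $n_0=n_0(r)$ with $W^-(\cdot,r)\le w_{n_0}$.
\end{enumerate}
\end{lem}
\begin{proof}
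Constants in this proof do not depend on $K$ or $K_-$. We take $K$ large, and then $r$ large. By Lemma \ref{l.Z}(iii), if $W^-(x,r)>0$ or $W^-(x,r')>0$, then $s\ge c\sqrt K$. In particular $s\ge2\rho$ and $Ks^{-2}\le C$.

(i) At such a point, Lemma \ref{l.Z}(i), \eqref{e.taylor} and \eqref{e.db} give
\[
q=b-K\Delta b+O(bs^{-2}).
\]
Thus $q\le Cb\le\theta$. Put $V:=b^{m+1}-K\Delta(b^{m+1})$, so that $V=b^{m+1}(1+O(Ks^{-2}))$. Convexity gives $A(q)\ge b^{m+1}+(m+1)b^m(q-b)$. We also have the identity
\[
\Delta(b^{m+1})=(m+1)b^m\Delta b+m(m+1)b^{m-1}|\nabla b|^2.
\]
Combining these with \eqref{e.db}, we obtain
\begin{equation}\label{e.qlow}
A(q)\ge V+b^{m+1}s^{-2}\big(cK|x|^2/r^2-C\big).
\end{equation}

The PME reads $\partial_rb=T'\Delta(b^{m+1})$. So by Lemma \ref{l.Z}(ii), $\partial_rW^-=T'\big(V+O(r^{-2}b^{m+1})\big)$ at radius $r$, and $\partial_r^2W^-=O(b)$ on $[r,r']$. Since $b^m\asymp\kappa^ms$ and $\kappa^ms\le1$, we have $(r'-r)^2b\le C\kappa^{2m}b\le Cb^{m+1}s^{-2}$. Taylor's theorem now gives
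\[
W^-(x,r')-W^-(x,r)\le V-K_-r^{-2}V+Cb^{m+1}s^{-2}.
\]
In view of \eqref{e.qlow}, it suffices to have
\[
cK\frac{|x|^2}{r^2}+K_-\frac{s^2}{r^2}\frac V{b^{m+1}}\ge C_2
\]
for a certain constant $C_2$. Take $K_-=8C_2$. If $|x|\le r/2$, then $s\ge r/2$ and $V\ge b^{m+1}/2$ for large $r$, so the inequality holds. If $|x|>r/2$, its left side is at least $cK/4-CK_-$, so it holds for large $K$.

(ii) By Lemma \ref{l.Z}(i), there is a constant $s_0$ such that $\mu+LZ\ge b/2>0$ on the finite set $D=\{s\ge s_0\}$. By Theorem \ref{t.facts}(ii), we can choose $n_0$ with $p_{n_0}<\mu+LZ$ on $D$. Then $L(Z-w_{n_0})>0$ on $D$. So the finitely supported function $Z-w_{n_0}$ attains its maximum outside $D$, where $Z\le C\kappa$. Hence $Z-w_{n_0}\le C\kappa$ everywhere.

Where $W^->0$ we have $s\ge1$, and so $Kb\ge c_0K\kappa\ge C\kappa$ for large $K$. This gives $W^-\le w_{n_0}$ there. Elsewhere the inequality is trivial.
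\end{proof}

\subsection{From the Odometer to the Mass Function}

\begin{proof}[Proof of Proposition \ref{p.point}]
Fix a large $r_0$. Define sequences $(r_n^+)$ and $(r_n^-)$ by iterating the maps $r\mapsto r'$ of Lemmas \ref{l.upper} and \ref{l.lower}, starting from $r_0$. We have $W^+\ge0$ by Lemma \ref{l.Z}(iii). So Lemma \ref{l.comp} gives
\[
W^-(\cdot,r^-_{n-n_0})\le w_n\le W^+(\cdot,r_n^+)\qquad(n\ge n_0).
\]
For either map, $T(r')-T(r)=1+O(r^{-2})$. Hence $T(r_n^\pm)=n+O(n^{1-2\beta})$. It follows that $r_n^+$ and $r^-_{n-n_0}$ both equal $R(n)+O(1/R(n))$.

Let $c_2=1/(2\ell)$. Using Taylor's theorem, the mean-zero weights and Lemma \ref{l.Z}(ii), we find
\[
|W^+-Z|\le C\kappa\sum_{j\ge-1}2^{-j}j^2(s+|j|\ell)_+^{1/m}\le C\kappa\Theta(s).
\]
Also $|W^--Z|=Kb\le C\kappa\Theta(s)$. By Lemma \ref{l.Z}(ii), changing $r$ by $O(1/r)$ changes $Z$ by $O(\kappa\Theta(s))$. Altogether, for large $n$ and $r=R(n)$,
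\begin{equation}\label{e.wZ}
|w_n(x)-Z(x,r)|\le C\kappa\Theta(s).
\end{equation}

Now take $h=\lfloor T'(r)\rfloor\asymp\kappa^{-m}\asymp n/r$, so that $R(n\pm h)=r+O(1)$. By Lemma \ref{l.Z}(ii), for $|t-n|\le h$,
\[
\frac d{dt}Z(x,R(t))=(1+O(r^{-2}))\bu(x,t)^{m+1}=b(x,r)^{m+1}+O(\kappa^{m+1}\Theta(s)).
\]
Apply \eqref{e.wZ} at times $n$ and $n\pm h$. This shows that both difference quotients in \eqref{e.window} equal $b^{m+1}+O(\kappa^{m+1}\Theta(s))$. Finally, $(h/n)b^{m+1}\le C\kappa^{m+1}\Theta(s)$, so \eqref{e.window} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rate}(i)]
For $p,b\ge0$, both $b|p^m-b^m|$ and $b^m|p-b|$ are at most $|p^{m+1}-b^{m+1}|$. So Proposition \ref{p.point} gives, with $r=R(n)$,
\begin{equation}\label{e.pt}
\begin{aligned}
&|p_n^m-b^m|\le C\kappa^m\quad\text{and}\quad|p_n-b|\le C\kappa s^{1/m-1}&&\text{if }s\ge1,\\
&p_n+b\le C\kappa e^{cs}&&\text{if }s<1.
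\end{aligned}
\end{equation}
Since $\kappa^m\asymp n^{-dm\beta-\beta}$, the first bound in the theorem follows. A shell $\{a\le|x|\le a+1\}$ contains $O((1+a)^{d-1})$ lattice points, and $\kappa r^{d-1}=r^{-1-1/m}$. Summing \eqref{e.pt} over shells gives the tail bound.
\end{proof}

The same summation also gives
\begin{equation}\label{e.tv0}
\|p_n-\bu(\cdot,n)\|_1\le C\kappa r^{d-1}r^{1/m}\le Cn^{-\beta}.
\end{equation}

\section{The proof of Theorem \ref{t.rate}(ii) and Corollary \ref{c.BE}}\label{s.second}

A superscript $0$ on $p_n$, $w_n$ or $M_n$ refers to the process started from the origin. We apply Section \ref{s.barrier} only to that process, so constants again depend only on $m$ and $\nu$.

\subsection{The proof of Theorem \ref{t.rate}(ii)}
Let $M_n=\E|X^n|^2$, and assume $M_0<\infty$. Since $\E|E^0|^2=2d$, we have
\begin{equation}\label{e.M}
M_{n+1}-M_n=2d\|v_n\|_1.
\end{equation}
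In particular $M_{N_0}\le M_0+C$. Also $\|p_{n+N_0}-p_n\|_1\le C/n$ by Theorem \ref{t.facts}(i). So we may restart at time $N_0$ and assume $\mu\le\theta$. We may also assume that $n$ is large.

\medskip\noindent\emph{Step 1. Comparison of second moments.}
Let $W_n=\mu*w_n^0$. Then $\mu+LW_n=\mu*p_n^0\le\theta$. By Jensen's inequality,
\[
W_{n+1}-W_n=\mu*A(p_n^0)\ge A(\mu*p_n^0).
\]
Lemma \ref{l.comp}(i) gives $w_n\le\mu*w_n^0$. Summing over $\Z^d$ and using \eqref{e.M}, we get
\begin{equation}\label{e.D}
D_n:=M_n-M_n^0\le M_0.
\end{equation}

\medskip\noindent\emph{Step 2. The relative entropy.}
Let $\pi_n(k)=C_*n^{-dm\beta}-\gamma|k|^2/n$, so that $b:=\bu(\cdot,n)=(\pi_n)_+^{1/m}$. For a probability mass function $q$, define
\[
H_n(q):=\sum_k\Big(\frac{q^{m+1}}{m+1}-\pi_nq+\frac m{m+1}b^{m+1}\Big).
\]
Where $\pi_n>0$, the summand equals $\int_b^q(z^m-b^m)\,dz$. Elsewhere it equals $q^{m+1}/(m+1)+|\pi_n|q$. So every summand is nonnegative.

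Where $\pi_n>0$, the summand lies between $cb^{m-1}(b-q)_+^2$ and $|q^m-b^m||q-b|$. Elsewhere, $|\pi_n|\le C\kappa^m|s|(1+|s|)$ with $r=R(n)$. Applying \eqref{e.pt} and \eqref{e.tv0} to $p_n^0$, we obtain
\begin{equation}\label{e.H0}
H_n(p_n^0)\le C\kappa^m/r\le C/n.
\end{equation}
In the other direction, summing over shells gives $\sum_{s<1}b\le C/r$ and $\sum_{s\ge1}b^{1-m}\le Cr^{dm}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.CK}
\sum_k(b-q)_+\le Cn^{-\beta}+C\big(n^{dm\beta}H_n(q)\big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 3. A time at which the entropy is small.}
By \eqref{e.M} and the identity $2d(m+1)\gamma=dm\beta$,
\[
2d(m+1)\big(H_j(p_j)-H_j(p_j^0)\big)=D_{j+1}-\Big(1-\frac{dm\beta}j\Big)D_j.
\]
Let $a_1=1$ and $a_{j+1}=a_j/(1-dm\beta/j)$, so that $a_j\asymp j^{dm\beta}$. After multiplication by $a_{j+1}$, the right side telescopes. Using \eqref{e.D}, \eqref{e.H0} and $D_1\ge-2d$, we find
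\[
2d(m+1)\sum_{j=1}^na_{j+1}H_j(p_j)\le a_{n+1}M_0+2d+C\sum_{j=1}^n\frac{a_{j+1}}j\le C(1+M_0)n^{dm\beta}.
\]
So some $j\in[n/2,n]$ has $H_j(p_j)\le C(1+M_0)/n$. For this $j$, \eqref{e.CK} and \eqref{e.tv0} give
\[
\|p_j-p_j^0\|_1=2\sum_k(p_j^0-p_j)_+\le C(1+M_0)^{1/2}n^{-\beta}.
\]
Since $j\ge N_0$, Lemma \ref{l.mono} gives $\|p_n-p_n^0\|_1\le\|p_j-p_j^0\|_1$. Applying \eqref{e.tv0} to $p_n^0$ completes the proof. \qed

\subsection{The proof of Corollary \ref{c.BE}, and optimality}\label{s.opt}
Let $r=R(n)$. By Theorem \ref{t.rate}(ii), for the upper bound it suffices to compare $\sum_{k\in D}\bu(k,n)$ with $\int_D\bu(x,n)\,dx$, for convex $D\subset\{|x|\le r\}$.

Tile $\R^d$ by unit cubes centred at lattice points. Only $O(r^{d-1})$ cubes meet $\partial D$, and $\bu(\cdot,n)\le Cr^{-d}$. On a cube that meets the support, the oscillation of $\bu(\cdot,n)$ is $O(\kappa(1+s_+)^{1/m-1})$, and these oscillations sum to $O(1/r)$. The upper bound follows.

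For the lower bound, take the slab $D=\{0<x_1<n^{-\beta}\}$. It never contains $X^n/n^\beta$, while $\Pb\{B\in D\}\ge cn^{-\beta}$. \qed

\medskip
To see that Theorem \ref{t.rate} is sharp, take $\mu=\delta_z$, so that $p_n=p_n^0(\cdot-z)$. By \eqref{e.bu}, for large $n$, both
\[
\sum_k|\bu(k-z,n)-\bu(k,n)|\qquad\text{and}\qquad n^{dm\beta}\sup_k|\bu(k-z,n)^m-\bu(k,n)^m|
\]
are at least $c|z|n^{-\beta}$, with $c$ independent of $z$. Apply Theorem \ref{t.rate} to $p_n^0$ and use the triangle inequality. For large fixed $|z|$, the errors in both parts of the theorem are then at least $(c/2)|z|n^{-\beta}$ for all large $n$. So neither the rate nor the power of $\E|X^0|^2$ can be improved.

\section{Appendix}

Lemma \ref{l.green} is a form of the classical asymptotics for lattice potentials; compare \cite[Chapter 4]{LL}. We include a proof because we need the difference bound.

\begin{proof}[Proof of Lemma \ref{l.green}]
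Let $Q(\xi)=\frac12\xi\cdot\Sigma\xi$ be the symbol of $-\Delta$. The functions $\psi$ and $\hat\mu$ are analytic. Our assumptions give $\psi=Q+O(|\xi|^4)$ and $\hat\mu=1+O(|\xi|^2)$, and $\psi$ has no zero in $[-\pi,\pi]^d$ other than $0$.

Let $\zeta$ be smooth, even, supported in $(-\pi,\pi)^d$ and equal to $1$ near $0$. Put
\[
\Gamma_1(x)=\frac1{(2\pi)^d}\int\frac{\zeta(\xi)}{Q(\xi)}\big(\cos(x\cdot\xi)-1\big)\,d\xi,
\]
and let $\Gamma_2$ be the inverse Fourier transform of $(1-\zeta)/Q$. High-order derivatives of $(1-\zeta)/Q$ are integrable, so $\Gamma_2$ decays faster than any power at infinity. The sum $\Gamma_1+\Gamma_2$ is an even fundamental solution of $-\Delta$ with at most linear growth. By Liouville's theorem it equals $\Gamma+a$ for some constant $a$.

For $x\in\Lambda$, define
\[
g_1(x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}f(\xi)e^{ix\cdot\xi}\,d\xi,\qquad f:=\frac{\hat\mu}\psi-\frac\zeta Q.
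\]
Then $-Lg_1=\mu+L\Gamma_1$. So $G:=\Gamma_1+g_1-a$ satisfies $-LG=\mu$ and $G-\Gamma=g_1-\Gamma_2$.

Near $0$ we have $f=(\hat\mu Q-\psi)/(\psi Q)$, and the numerator vanishes to fourth order. Hence $|D^if(\xi)|\le C_i|\xi|^{-i}$ for all $i\ge0$. Split $f$ smoothly into one piece supported away from $0$ and pieces supported in $|\xi|\asymp2^{-l}$, for $l\ge1$. Integrate by parts $d+2$ times; there are no boundary terms, by periodicity. The first piece contributes $O(|x|^{-d-2})$. The $l$th piece contributes at most
\[
C2^{-ld}\min\{1,(2^{-l}|x|)^{-d-2}\}.
\]
Summing gives $|g_1(x)|\le C|x|^{-d}$. Taking the difference $g_1(x-j)-g_1(x)$ multiplies $f$ by $e^{-ij\cdot\xi}-1$. This adds a factor $C2^{-l}$ to the $l$th bound, and the sum becomes $O(|x|^{-d-1})$.
\end{proof}

\end{document}
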